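\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\mathscr{M}}
\newcommand{\Mf}{\mathscr{M}_{\mathbf f}}
\newcommand{\fibmf}{(\Mf,\mathcal F_{\mathbf f})}
\newcommand{\splitmf}{(\Mf,\mathcal F_{\mathbf f,!})}
\newcommand{\T}{\mathbb T}
\newcommand{\Talgf}{\T\text{-}\mathcal{A}\mathit{lg}_{\mathbf f}}
\newcommand{\cP}{\mathcal P}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\fib}{\twoheadrightarrow}
\newcommand{\ep}{\varepsilon}

\title{Generic elimination for higher inductive types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lumsdaine and Shulman proved that an excellent model category has weakly
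stable typal initial algebras for every \emph{cell monad with parameters},
and that these become strictly stable in the local universes splitting.
We give a shorter proof, with the same hypotheses and conclusions.

The algebra is produced by the ordinary small object argument. Its
elimination problems with motive in a given local universe are classified
by a \emph{fibration} over the context, and solving the generic one yields
weak and strict stability together. The proof needs no algebraic fibrant
replacement and no analysis of pullback along acyclic cofibrations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A higher inductive type is generated by constructors that may produce paths
as well as points \cite[Chapter 6]{hott}. In the semantics of Lumsdaine and
Shulman \cite{ls}, the constructors are encoded by a \emph{cell monad} $\T$,
with one cell for each. The type itself is a \emph{typal initial algebra}: a
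fibrant $\T$-algebra $H$ such that every fibration of algebras $C\fib H$ has
a section preserving the algebra structure. Their main theorem
\cite[Theorem 13.1]{ls} says that in any excellent model category such
algebras exist, keep their elimination property under pullback, and can be
chosen to commute strictly with substitution.

The aim of this paper is to prove that theorem more simply. The original
proof has the following steps.
\begin{enumerate}[label=(\roman*)]
\item\label{s:exist} Garner's algebraic small object argument \cite{garner}
  gives a fibrant replacement monad $\mathbb R$, and $H$ is the initial
  algebra of the coproduct of monads $\T+\mathbb R$. The elimination rule
  comes from the composition law for algebraic fibrations.
\item\label{s:fib} The elimination rule survives pullback along a fibration,
  by an adjunction argument.
\item\label{s:cof} It survives pullback along an acyclic cofibration between
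  fibrant objects. For this the motive is extended by means of a retraction,
  and its algebra structure is extended by an induction over the cells
  of~$\T$ \cite[Lemmas 8.4 and 11.12]{ls}. A general substitution is factored
  into maps of these two kinds.
\item\label{s:rep} A second induction over the cells shows that the algebra
  structures on a motive form a representable functor.
\item\label{s:lu} Local universes are built for the parameters and for the
  elimination rule, and the preceding steps are applied over them.
\end{enumerate}

We replace \ref{s:exist} by one use of the ordinary small object argument in
the category of $\T$-algebras, and we remove \ref{s:cof} altogether. The
reason that \ref{s:cof} can go is already visible for the natural numbers
$\mathsf N$. Fix a fibration $E\fib U$ with $U$ fibrant. The premises of the
induction rule, for motives pulled back from $E$, are classified by the
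context
\[
 W=\Bigl[\,\Gamma,\ \ e:\mathsf N\to U,\ \ z:E(e(0)),\ \
   s:\textstyle\prod_{n:\mathsf N}E(e(n))\to E(e(n+1))\,\Bigr].
\]
Each entry after $\Gamma$ is a fibrant type, so $W\to\Gamma$ is a fibration,
and \ref{s:fib} is enough to carry out the induction over $W$. Every other
instance with motive in $E$, over any $\Delta\to\Gamma$, is uniquely a
pullback of this one, so we obtain an eliminator that commutes with
substitution. Moreover, in a fibrant context any motive can itself be taken
as $E\fib U$, and this gives weak stability. For a general cell monad,
\ref{s:rep} supplies the fibration $W\fib\Gamma$.

The ingredients that remain have known sources, although we prove them here
and assume no result of \cite{ls}. The definitions are those of \cite{ls},
which grew out of the note \cite{ls-note}. Lemmas~\ref{lem:adj}
and~\ref{lem:pb} are their step \ref{s:fib}, and Theorem~\ref{thm:lifts} is
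their step \ref{s:rep}. In particular, the proof of
\cite[Theorem 11.14]{ls} already shows that the representing map is a
fibration; there this fact serves to run the induction and to make the
representing object fibrant. Applying the small object argument to free
algebras is the usual first step in transferring a model structure, as in
\cite{ss}, and reading induction as a cofibrancy property is folklore.
Solving one universal lifting problem to obtain a stable eliminator is
Voevodsky's method for identity types \cite[\S1.4]{kl}, developed in
\cite{lw} and \cite{awodey}. Lemma~\ref{lem:generic} is the first half of
step \ref{s:lu}, phrased in terms of Bocquet's generic contexts
\cite{bocquet}. Our contribution is the observation that these pieces
suffice: the generic elimination problem can be solved \emph{before} weak
stability is known, and then proves it.

We know of no other proof of the theorem in this generality. Later
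applications such as \cite{shulman,rasekh} rely on the original one. The
strictification theorems of \cite{lw,bocquet} take weak stability as a
hypothesis, while \cite{chm} concerns cubical sets and \cite{uemura} concerns
finitary higher inductive types in $(\infty,1)$-categories.

In \S\ref{sec:model} we collect what we need from the model category. In
\S\ref{sec:monads} we construct the algebra, and in \S\ref{sec:cell} its
eliminator. We add parameters in \S\ref{sec:param} and assemble the theorem
in \S\ref{sec:summary}. The translation of particular higher inductive types
into cell monads \cite[\S12]{ls} is unaffected, and we do not repeat it.

\section{Excellent model categories}\label{sec:model}

Throughout, $\M$ is an \textbf{excellent model category}. This means that it
is combinatorial, right proper, simplicial and simplicially locally cartesian
closed, and that its cofibrations include the monomorphisms and are stable
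under limits. For $\sigma:\Delta\to\Gamma$ we write
$\sigma^*\dashv\sigma_*$ for pullback and dependent product. We use only the
following consequences of the definition.
\begin{enumerate}[label=(M\arabic*)]
\item\label{m:lp} $\M$ is locally presentable and locally cartesian closed,
  and the fibrations are the maps with the right lifting property against
  some set $J$.
\item\label{m:pi} If $\pi$ is a fibration, then $\pi_*$ preserves fibrations.
\item\label{m:sm} The copowers $Y\otimes K$ by a simplicial set $K$, formed
  in slices of $\M$, are preserved by pullback. If $K\to L$ is a cofibration
  of simplicial sets and $Y\fib X$ is a fibration, then
  $Y^L\to Y^K\times_{X^K}X^L$ is a fibration.
\end{enumerate}
For \ref{m:pi}, note that cofibrations are stable under pullback, since they
are stable under limits. By right properness $\pi^*$ therefore preserves
acyclic cofibrations, so its right adjoint preserves fibrations.

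\begin{defn}
A presheaf $P$ on $\M/\Gamma$ is \textbf{classified by a fibration} if it is
represented by a fibration $\pi:W\fib\Gamma$. Thus there is a \textbf{generic
element} $u\in P(\pi)$ such that each element of $P(\sigma)$, for
$\sigma:\Delta\to\Gamma$, is the restriction $u[\tau]$ along a unique
$\tau:\Delta\to W$ over $\Gamma$.
\end{defn}

All our classifying objects, whether for constructors, motives or parameters,
come from one construction.

\begin{lem}\label{lem:pi}
Let $d:D\fib\Gamma$ and $q:Q\fib Z$ be fibrations, and let $g:D\to Z$ be any
map. The presheaf sending $\sigma:\Delta\to\Gamma$ to the set of lifts of
$\sigma^*D\to D\xrightarrow{g}Z$ through $q$ is classified by a fibration. In
particular, so is $\sigma\mapsto\M(\sigma^*D,U)$ for any fibrant object $U$.
\end{lem}
\begin{proof}
Such a lift is a map $\sigma^*D\to g^*Q$ over $D$, or equivalently a map
$\Delta\to d_*g^*Q$ over $\Gamma$. The map $d_*g^*Q\to\Gamma$ is a fibration
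by \ref{m:pi}. For the last claim take $q$ to be $U\fib1$.
\end{proof}

\section{Fibred monads}\label{sec:monads}

A \textbf{fibred monad} $\T$ on $\M/\Gamma$ consists of a monad $\T_\Delta$
on $\M/\Delta$ for each $\Delta\to\Gamma$, together with coherent
isomorphisms $\tau^*\T_\Delta\cong\T_{\Delta'}\tau^*$, compatible with units
and multiplications, for the maps $\tau:\Delta'\to\Delta$ over $\Gamma$.
Fibred endofunctors are defined likewise. We call a $\T_\Delta$-algebra an
\textbf{algebra over $\Delta$}, and a morphism of such algebras a
\textbf{homomorphism}. Algebra structures, homomorphisms and sections can be
transported along any pullback square, compatibly with pasting of squares. We
therefore suppress the subscripts on $\T$ and the canonical isomorphisms.

\begin{defn}
An \textbf{algebra fibration} is a homomorphism whose underlying map is a
fibration. An algebra $H$ over $\Delta$ is
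\begin{itemize}
\item \textbf{fibrant} if $H\to\Delta$ is a fibration;
\item \textbf{typal initial} if it is fibrant and every algebra fibration
  $C\fib H$ has a section that is a homomorphism;
\item \textbf{projective} if, for every algebra fibration $Y\fib X$ over
  $\Delta$, every homomorphism $H\to X$ lifts to a homomorphism $H\to Y$.
\end{itemize}
\end{defn}

A fibrant projective algebra is typal initial, as one sees by lifting its
identity map.

We quote two standard facts. The algebras for an accessible monad on a
locally presentable category form a locally presentable category
\cite[2.78]{ar}. And in a locally presentable category, given a set $I$ of
maps, every map factors as $ri$, where $r$ has the right lifting property
against $I$ and $i$ has the left lifting property against all maps with that
property; this is the small object argument \cite[Theorem 2.1.14]{hovey}.

\begin{lem}\label{lem:exist}
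If $\T_\Gamma$ is accessible, there is a fibrant projective algebra over
$\Gamma$.
\end{lem}
\begin{proof}
Let $I$ be the set of maps of free algebras $\T j$, where $j$ ranges over the
morphisms of $\M/\Gamma$ whose underlying map lies in $J$. By adjunction, the
homomorphisms with the right lifting property against $I$ are exactly the
algebra fibrations. Use the small object argument to factor the map from the
initial algebra to the terminal algebra as $0\to H\to\Gamma$. The lifting
property of the first factor says that $H$ is projective, and that of the
second says that $H$ is fibrant.
\end{proof}

The next lemma is an instance of doctrinal adjunction \cite{kelly-doc}, but
it is quickly checked by hand.

\begin{lem}\label{lem:adj}
For any map $\pi:W\to\Delta$ over $\Gamma$, the adjunction
$\pi^*\dashv\pi_*$ lifts to the categories of algebras.
\end{lem}
\begin{proof}
Write $\ep$ for the counit, and $g^\flat=\ep\circ\pi^*g$ for the transpose of
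$g:X\to\pi_*Y$. Given an algebra $(Y,y)$ over $W$, define
$z:\T\pi_*Y\to\pi_*Y$ by $z^\flat=y\circ\T\ep$. Then
$(z\circ\T g)^\flat=y\circ\T(g^\flat)$ for every $g$. The algebra laws for
$z$ hold because
\begin{align*}
(z\circ\eta)^\flat&=y\circ\T\ep\circ\eta=y\circ\eta\circ\ep=\ep,\\
(z\circ\T z)^\flat&=y\circ\T y\circ\T\T\ep
  =y\circ\T\ep\circ\mu=(z\circ\mu)^\flat.
\end{align*}
If $(X,x)$ is an algebra over $\Delta$, the equation $g\circ x=z\circ\T g$
transposes to $g^\flat\circ\pi^*x=y\circ\T(g^\flat)$. So $g$ is a
homomorphism if and only if $g^\flat$ is. In particular $\ep$ is a
homomorphism, and hence so is $\pi_*p$ for any homomorphism $p$, since its
transpose is $p\circ\ep$.
\end{proof}

\begin{lem}\label{lem:pb}
If $H$ is a projective algebra over $\Gamma$ and $\pi:W\fib\Gamma$ is a
fibration, then $\pi^*H$ is projective.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:adj}, lifting a homomorphism $\pi^*H\to X$ through an
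algebra fibration $p$ amounts to lifting its transpose $H\to\pi_*X$ through
$\pi_*p$. By \ref{m:pi}, $\pi_*p$ is an algebra fibration.
\end{proof}

\section{Cell monads}\label{sec:cell}

A pair of fibrations $B\fib A\fib\Gamma$ determines a \textbf{polynomial
endofunctor}
\[ FY=\textstyle\sum_{a:A}Y^{B(a)}. \]
On $\M/\Gamma$ this is pullback to $B$, followed by dependent product along
$B\fib A$, followed by composition with $A\fib\Gamma$. On $\M/\Delta$ we use
the pullbacks of $A$ and $B$ to $\Delta$. The functor $F$ is fibred by the
Beck--Chevalley condition, and it is accessible on each slice because it is a
composite of adjoints. By \ref{m:pi}, if $Y\to\Delta$ is a fibration then so
is $FY\to\Delta$. For a simplicial set $K$, let $\T^{F,K}$ be the free monad
on the fibred endofunctor $F(-)\otimes K$.

\begin{defn}\label{defn:cell}
A \textbf{cell monad} on $\M/\Gamma$ is the last term $\T=\T^\lambda$ of a
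chain of fibred monads $(\T^\xi)_{\xi\le\lambda}$, for any ordinal $\lambda$,
such that:
\begin{itemize}
\item $\T^0$ is the identity monad;
\item $\T^\xi\to\T^{\xi+1}$ is a pushout of $\T^{F,K}\to\T^{F,L}$ along a
  morphism of fibred monads $\T^{F,K}\to\T^\xi$, for some polynomial
  endofunctor $F$ and cofibration $K\to L$ of simplicial sets, all depending
  on $\xi$;
\item at a limit ordinal, $\T^\xi$ is the colimit of the earlier terms.
\end{itemize}
\end{defn}

As in \cite{ls}, the free monads and colimits in this definition are those
provided in each slice by Kelly's theorem \cite{kelly}. It states that on a
locally presentable category, an accessible endofunctor has a free monad with
the same category of algebras; that a small diagram of accessible monads has
a colimit, whose category of algebras is the limit of theirs over the base
category; and that the resulting monads are accessible. So a cell monad is
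accessible on each slice, and its algebras are described as follows.
\begin{enumerate}[label=(A\arabic*)]
\item\label{a:succ} The attaching map assigns to each $\T^\xi$-structure $y$
  on $Y$ a \textbf{boundary} $\partial y:FY\otimes K\to Y$, compatibly with
  homomorphisms and pullback. A $\T^{\xi+1}$-structure is such a $y$ together
  with an extension of $\partial y$ to an operation $FY\otimes L\to Y$ in the
  slice. A homomorphism is a map preserving both.
\item\label{a:lim} At a limit ordinal, a structure is a compatible family of
  structures for the earlier monads, and a homomorphism is a map preserving
  all of them.
\end{enumerate}

\begin{rmk}
Definition~\ref{defn:cell} presupposes that these slicewise constructions
yield fibred monads, which can also be read off from Lemma~\ref{lem:adj}. The
structure $z$ defined there is the only one making $\ep$ a homomorphism, so
it is compatible with morphisms of fibred monads, and the same formula works
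for fibred endofunctors. Hence $\pi^*\dashv\pi_*$ lifts to the algebras of a
slicewise free monad or colimit $\T$. Homomorphisms $\pi^*\T X\to Y$ then
correspond to maps $X\to\pi_*Y$, and so to maps $\pi^*X\to Y$. Thus
$\pi^*\T X$ is free on $\pi^*X$, as required. The universal properties hold
among fibred monads too, since a slicewise morphism of monads is fibred
exactly when its action on algebras commutes with pullback.
\end{rmk}

If $X$ is an algebra and $p:Y\to X$ is a map, a \textbf{lift} along $p$ is an
algebra structure on $Y$ making $p$ a homomorphism. The following is our only
induction over cells.

\begin{thm}\label{thm:lifts}
Let $\T$ be a cell monad on $\M/\Gamma$, let $X$ be a fibrant algebra over
some $W\to\Gamma$, and let $p:Y\fib X$ be a fibration. The presheaf on $\M/W$
sending $\tau$ to the set of lifts along $\tau^*p$ is classified by a
fibration.
\end{thm}
\begin{proof}
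Let $\Lift_\xi$ be the corresponding presheaf for $\T^\xi$, where $X$ has its
underlying $\T^\xi$-structure. We show by induction that $\Lift_\xi$ is
represented by an object $V_\xi$ of $\M/W$, and that each forgetful map
$V_{\xi+1}\to V_\xi$ is a fibration. We can take $V_0=W$, and
$V_\xi=\lim_{\zeta<\xi}V_\zeta$ at limit ordinals by \ref{a:lim}. The theorem
then follows, because a class defined by a right lifting property is closed
under composites of such towers.

For the successor step, pull $X$ and $Y$ back to $V_\xi$, keeping their
names. Now $Y$ carries the generic $\T^\xi$-lift $y$. Let
$x:FX\otimes L\to X$ be the operation of $X$ belonging to the new cell. Since
$p$ preserves boundaries, the following square commutes.
\[
\begin{tikzcd}[column sep=huge]
FY\otimes K \ar[r,"\partial y"] \ar[d] & Y \ar[d,two heads,"p"]\\
FY\otimes L \ar[r,"{x\circ(Fp\otimes L)}"'] & X
\end{tikzcd}
\]
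Let $g:FY\to Y^K\times_{X^K}X^L$ be its transpose.

For $\tau:\Delta\to V_\xi$, the elements of $\Lift_{\xi+1}$ lying over
$y[\tau]$ are, by \ref{a:succ}, the diagonal fillers of the pullback of this
square along $\tau$. Indeed, the upper triangle says that the filler extends
the boundary, and the lower one says that $\tau^*p$ preserves the new
operation. Since pullback preserves copowers, these fillers correspond to
maps $(\tau^*FY)\otimes L\to Y$ filling the restriction of the square along
$\tau^*FY\to FY$. By transposition they correspond, naturally in $\tau$, to
dashed arrows
\[
\begin{tikzcd}
&& Y^L \ar[d,two heads]\\
\tau^*FY \ar[r] \ar[urr,dashed] & FY \ar[r,"g"'] & Y^K\times_{X^K}X^L.
\end{tikzcd}
\]
The vertical map is a fibration by \ref{m:sm}, and $FY\to V_\xi$ is a
fibration because $Y\to V_\xi$ is. So by Lemma~\ref{lem:pi} the dashed arrows
are classified by a fibration $V_{\xi+1}\fib V_\xi$, whose domain represents
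$\Lift_{\xi+1}$.
\end{proof}

Fix a cell monad $\T$ on $\M/\Gamma$ and a fibrant projective algebra $H$
over $\Gamma$. A \textbf{local universe} is a fibration $E\fib U$ with $U$
fibrant.

\begin{defn}
An \textbf{elimination problem} over $\sigma:\Delta\to\Gamma$, with motive in
a local universe $E\fib U$, is a map $e:\sigma^*H\to U$ together with a lift
$c$ along $e^*E\fib\sigma^*H$. A \textbf{solution} is a section of
$e^*E\fib\sigma^*H$ that is a homomorphism for $c$.
\end{defn}

Problems and their solutions can be pulled back along maps in $\M/\Gamma$.

\begin{thm}\label{thm:elim}
For each local universe $E\fib U$, one can assign a solution $s(e,c)$ to
every elimination problem with motive in $E$, over every
$\sigma:\Delta\to\Gamma$, in a way that commutes with pullback.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:pi}, the maps $e$ are classified by a fibration
$\pi_0:W_0\fib\Gamma$, with generic element $e_0:\pi_0^*H\to U$. By
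Theorem~\ref{thm:lifts}, the lifts along pullbacks of $e_0^*E\fib\pi_0^*H$
are classified by a fibration $W\fib W_0$. The composite fibration
$\pi:W\fib\Gamma$ therefore classifies elimination problems.

By Lemma~\ref{lem:pb} the algebra $\pi^*H$ is projective, so the generic
problem $u$ has a solution $s_0$. Every problem is $u[\tau]$ for a unique
$\tau$, and we assign to it the solution $s_0[\tau]$. Its pullback along a
map $\tau'$ is $u[\tau\tau']$, which receives the solution
$s_0[\tau\tau']=s_0[\tau][\tau']$.
\end{proof}

\begin{cor}\label{cor:weak}
For every $\sigma:\Delta\to\Gamma$ with $\Delta$ fibrant, the algebra
$\sigma^*H$ is typal initial.
\end{cor}
\begin{proof}
The map $\sigma^*H\to\Delta$ is a fibration, so $\sigma^*H$ is a fibrant
object of $\M$. Hence any algebra fibration $C\fib\sigma^*H$ is itself a
local universe. Apply Theorem~\ref{thm:elim} to it, with $e$ the identity and
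$c$ the given structure on $C$.
\end{proof}

\begin{rmk}
Fibrancy of $\Delta$ was needed only to exhibit $C\fib\sigma^*H$ as a
pullback of a local universe. In simplicial sets every Kan fibration is such
a pullback \cite[\S\S2.1--2.2]{kl}, so there Corollary~\ref{cor:weak} holds
for all $\Delta$.
\end{rmk}

\section{Cell monads with parameters}\label{sec:param}

Theorem~\ref{thm:elim} already provides a strictly stable eliminator. It
remains to choose the algebra itself in a strictly stable way, and for this
we recall how types and parameters are represented.

In the comprehension category $\fibmf$, the contexts are the fibrant objects
of $\M$, and a \textbf{type} over $\Gamma$ is a fibration with codomain
$\Gamma$. Its local universes splitting $\splitmf$ \cite{lw} has the same
contexts. A \textbf{split type} over $\Gamma$ is a triple $A=(U,E,a)$
consisting of a local universe $E\fib U$ and a map $a:\Gamma\to U$. Its
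underlying type is $\Gamma.A=a^*E$, and substitution is given by
$(U,E,a)[\sigma]=(U,E,a\sigma)$. As usual with this construction, we allow
choices indexed by proper classes.

\begin{defn}
A \textbf{parameter scheme} $\cP$, together with its fibred category of
\textbf{instantiations}, is built in finitely many steps of the following
kinds.
\begin{itemize}
\item The \textbf{empty scheme} has one instantiation over each context, and
  one arrow over each map of contexts.
\item Suppose given a scheme $\cP$ and a functor assigning a fibration
  $D_\Theta\fib\Gamma$ to each instantiation $\Theta$ over $\Gamma$, and a
  pullback square over $\sigma$ to each arrow $\Theta'\to\Theta$ over
  $\sigma$. We may extend $\cP$ by a \textbf{type parameter}. An
  instantiation is then a pair $(\Theta,A)$ with $A$ a type over $D_\Theta$.
  An arrow is an arrow $\Theta'\to\Theta$ together with a pullback square
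  $A'\to A$ over $D_{\Theta'}\to D_\Theta$.
\item Suppose given also a functor assigning fibrations
  $B_\Theta\fib D_\Theta$, and pullback squares over the maps
  $D_{\Theta'}\to D_\Theta$. We may extend $\cP$ by a \textbf{term
  parameter}. An instantiation is then a pair $(\Theta,b)$ with $b$ a section
  of $B_\Theta\fib D_\Theta$. An arrow is an arrow $\Theta'\to\Theta$
  compatible with the sections.
\end{itemize}
A \textbf{cell monad with parameters} is a parameter scheme together with a
cartesian functor assigning a cell monad $\T(\Theta)$ on $\M/\Gamma$ to each
instantiation $\Theta$ over $\Gamma$. Thus an arrow $\Theta'\to\Theta$ over
$\sigma$ identifies the fibred monad $\T(\Theta')$ with the restriction of
$\T(\Theta)$ along $\sigma$, compatibly with composition. The cell
presentations are not required to match.
\end{defn}

The \textbf{split instantiations} over a fibrant context are defined by the
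same clauses, with split types in place of types. Each has an underlying
instantiation, on which $D$, $B$ and $\T$ are evaluated. The substitution
$\Theta[\sigma]$ and its arrow to $\Theta$ are defined recursively: the last
parameter is substituted along $D_{\Theta[\sigma]}\to D_\Theta$ if it is a
split type, and pulled back along that map if it is a section. This is
strictly functorial in $\sigma$, since $D$ and $B$ are functors and
substitution in split types is strictly functorial. So the split
instantiations form a large presheaf on $\Mf$. The next lemma says that it is
a coproduct of representables.

\begin{lem}\label{lem:generic}
For each parameter scheme there is a class of split instantiations $\Xi$ over
fibrant objects $V_\Xi$, called \textbf{generic}, such that every split
instantiation over $\Gamma$ equals $\Xi[n]$ for exactly one pair of a generic
$\Xi$ and a map $n:\Gamma\to V_\Xi$.
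\end{lem}
\begin{proof}
We use induction on the scheme. For the empty scheme, take the instantiation
over $1$. For an extension of $\cP$, fix a generic $\Xi$ for $\cP$. The
object $D_{\Xi[n]}$ is a pullback $n^*D_\Xi$, naturally in $n$, and likewise
for $B_{\Xi[n]}$.

In the case of a type parameter, fix also a local universe $E\fib U$. The
extensions of $\Xi[n]$ by a split type with this local universe are the maps
$n^*D_\Xi\to U$. In the case of a term parameter, the extensions of $\Xi[n]$
are the lifts of $n^*D_\Xi\to D_\Xi$ through $B_\Xi\fib D_\Xi$. In either
case Lemma~\ref{lem:pi} classifies them by a fibration over $V_\Xi$, whose
domain is therefore fibrant. Take the resulting generic elements, for all
choices of the data we fixed. An extended instantiation determines those data
uniquely, and then determines its classifying map uniquely.
\end{proof}

\begin{thm}\label{thm:strict}
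Let $\T$ be a cell monad with parameters. To each split instantiation
$\Theta$ over a fibrant $\Gamma$ one can assign
\begin{itemize}
\item a split type $H_\Theta$ over $\Gamma$,
\item a $\T(\Theta)$-algebra structure on $\Gamma.H_\Theta\fib\Gamma$, and
\item for each split type $C$ over $\Gamma.H_\Theta$ and each lift $c$ along
  $\Gamma.H_\Theta.C\fib\Gamma.H_\Theta$, a section that is a homomorphism,
\end{itemize}
so that all three commute strictly with substitution.
\end{thm}
\begin{proof}
For each generic $\Xi$, use Lemma~\ref{lem:exist} to choose a fibrant
projective $\T(\Xi)$-algebra $G_\Xi$ over $V_\Xi$. For each $\Xi$ and each
local universe, choose solutions $s$ for $G_\Xi$ as in
Theorem~\ref{thm:elim}.

Given $\Theta=\Xi[n]$, put $H_\Theta=(V_\Xi,G_\Xi,n)$. The arrow
$\Theta\to\Xi$ identifies $\T(\Theta)$ with the restriction of $\T(\Xi)$
along $n$, so $\Gamma.H_\Theta=n^*G_\Xi$ is a $\T(\Theta)$-algebra. A split
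type $C=(U,E,e)$ over it, together with a lift $c$, is precisely an
elimination problem $(e,c)$ for $G_\Xi$ over $n$ with motive in $E$. Assign
to it the section $s(e,c)$.

Substitution along $\sigma$ leaves $\Xi$ and $E\fib U$ unchanged, replaces
$n$ by $n\sigma$, and pulls back $(e,c)$. Hence
$H_{\Theta[\sigma]}=H_\Theta[\sigma]$. The two algebra structures on this
type agree, since both are transported from $G_\Xi$ along the composite
$\Theta[\sigma]\to\Theta\to\Xi$. The sections agree because $s$ commutes with
pullback.
\end{proof}

\section{Summary}\label{sec:summary}

We finish by stating the result in the terminology of \cite{ls}. For a cell
monad with parameters $\T$, let $\Talgf$ denote the fibred category of
instantiations $\Theta$ over fibrant objects equipped with a fibrant
$\T(\Theta)$-algebra.

\begin{thm}[Lumsdaine--Shulman]
For any excellent model category $\M$ and any cell monad with parameters $\T$
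on it, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{t:weak} $\fibmf$ has \textbf{weakly stable typal initial
  $\Talgf$-algebras}: for each instantiation $\Theta$ over a fibrant
  $\Gamma$, there is a typal initial $\T(\Theta)$-algebra whose pullback
  along each $\sigma:\Delta\to\Gamma$ in $\Mf$ is a typal initial
  $\T(\Theta[\sigma])$-algebra.
\item\label{t:rep} $\Talgf$ has \textbf{representable lifts}: for each such
  $\Theta$, each fibrant $\T(\Theta)$-algebra $X$ over $\Gamma$ and each
  fibration $p:Y\fib X$, the presheaf on $\Mf/\Gamma$ of lifts along
  pullbacks of $p$ is representable. Moreover $\Mf$ satisfies condition
  \textup{(LF)} of \cite{lw}: it has finite products, and display maps and
  product projections have dependent products along display maps.
\item\label{t:strict} $\splitmf$ has \textbf{strictly stable typal initial
  $\Talgf$-algebras}, that is, the three operations of
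  Theorem~\ref{thm:strict}.
\end{enumerate}
\end{thm}
\begin{proof}
For \ref{t:weak}, apply Lemma~\ref{lem:exist} and Corollary~\ref{cor:weak} to
$\T(\Theta)$, whose restriction along $\sigma$ is $\T(\Theta[\sigma])$.

For \ref{t:rep}, Theorem~\ref{thm:lifts} gives a representing fibration over
$\Gamma$, and its domain lies in the full subcategory $\Mf$ because $\Gamma$
does. Fibrant objects are closed under finite products. The display maps of
$\Mf$ are its fibrations, and these include its product projections, so by
\ref{m:pi} the required dependent products, formed in $\M$, lie in $\Mf$.

Finally, \ref{t:strict} is Theorem~\ref{thm:strict}.
\end{proof}

\end{document}
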